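\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theoi}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PMod}{\mathrm{PMod}}
\newcommand{\Mst}{\mathcal M_g^n}
\newcommand{\Mstbar}{\overline{\mathcal M_g^n}}
\newcommand{\Mbar}{\overline{M_g^n}}
\newcommand{\ii}{\mathrm i}
\newcommand{\ddb}{\partial\bar\partial}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dirr}{\delta_{\mathrm{irr}}}

\begin{document}

\title[Algebro-geometric subgroups and nef classes]
{Algebro-geometric subgroups of mapping class groups and nef classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

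\begin{abstract}
Consider a finite rank unitary representation of a pure mapping class group of
genus at least $3$ whose image is infinite, as is the image of each
point-pushing subgroup. Eyssidieux and Funar proved that it remains infinite on
the monodromy group of every non-isotrivial algebraic family of curves. We give
a simpler proof, which uses no Shafarevich morphism, no classification of the
contractions of the moduli space and no quantum representation. A family with
finite image would have degree zero against a nef class coming from
pluriharmonic maps. We rule this out by writing an arbitrary nef class as an
explicit sum of non-negative terms.

\vspace{0.2cm}
\noindent 2020 MSC Classification: 14H10, 57K20 (Primary), 14C20, 58E20
(Secondary).

\vspace{0.2cm}
\noindent Keywords: Mapping class group, moduli space of curves, unitary
representation, nef class, pluriharmonic map.
\end{abstract}

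\maketitle
\tableofcontents

\section{Introduction and statements}

\subsection{Motivation}
A subgroup of a mapping class group is \emph{algebro-geometric} if it is the
monodromy group of a non-isotrivial algebraic family of smooth curves.
Eyssidieux and Funar \cite{EF} discovered that such a subgroup detects whether
a unitary representation of the whole group has infinite image. This restricts,
for instance, the surface bundles which can be Kodaira fibrations.

Their proof, the only one we know of, combines three substantial results.
First, certain orbifold compactifications of the moduli space are
uniformizable, which is shown in \cite{EForb} with quantum representations.
Second, a semi-simple representation has a Shafarevich morphism, contracting
exactly the subvarieties with finite monodromy \cite{E,CCE}. Its construction
needs pluriharmonic maps, and then spectral coverings, reduction maps and
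Simpson's theory of the moduli spaces of local systems. Third, Gibney, Keel and
Morrison \cite{GKM} describe the fibrations and the birational contractions of
the moduli space of stable curves.

The purpose of this note is to dispense with all three. The point is that no
curve has to be contracted. It is enough to have a nef cohomology class of
degree zero on the curves with finite monodromy. Such a class can be read off
directly from a pluriharmonic map. It can be pushed forward from any ramified
cover, so uniformizability plays no role. Finally, its degree on a family of
generically smooth curves is controlled by one linear identity.

\subsection{Definitions}
We work over $\C$, with $g\geq 3$ and $n\geq 0$. We write $\Mst\subset\Mstbar$
for the stacks of smooth and of stable $n$-pointed curves of genus $g$, and
$M_g^n\subset\Mbar$ for their coarse spaces. The fundamental group of $\Mst$ is
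the pure mapping class group $\PMod(\Sigma_g^n)$.

An algebraic family $f:C\to\Mst$ over a connected curve is
\emph{non-isotrivial} if the induced map $C\to M_g^n$ is not constant. This
holds whenever $f_*(\pi_1(C))$ is infinite.

For $1\leq j\leq n$, the \emph{geometric surface subgroup} $K_j$ is the kernel
of the map $\PMod(\Sigma_g^n)\to\PMod(\Sigma_g^{n-1})$ forgetting the $j$-th
point. It is the monodromy group of the family in which the $j$-th point moves
on a fixed smooth curve while the other points stay fixed. We choose one such
family and let $F_j\subset\Mbar$ be the closure of its image.

A class $\alpha\in H^2(X,\R)$ on a projective variety $X$ is called \emph{nef}
if $\alpha\cdot B\geq0$ for every irreducible curve $B\subset X$.

\subsection{Restricting unitary representations}
We prove the following statement, which is \cite[Theorem 1]{EF}.

\begin{theoi}\label{main}
Let $g\geq3$ and let $\rho:\PMod(\Sigma_g^n)\to U(N)$ have infinite image. If
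$n\geq1$, suppose also that $\rho(K_1),\dots,\rho(K_n)$ are infinite. Then
$\rho(f_*(\pi_1(C)))$ is infinite for each non-isotrivial algebraic family
$f:C\to\Mst$.
\end{theoi}

The extension to semi-simple representations noted in \cite{EF} follows as
well, see Remark \ref{semisimple}.

The main results we quote are the existence of pluriharmonic maps (Theorem
\ref{harmonic}), three classical facts about tautological classes (Theorem
\ref{classical}), and a covering theorem of Kresch and Vistoli which is proved
by a Bertini argument. The first of these is also the starting point of the
construction of Shafarevich morphisms.

Several ideas below come from earlier work. The plan of confronting harmonic
maps with the divisor theory of $\Mbar$ is that of \cite{EF}. Detecting an
infinite linear group by harmonic maps at all places is a method of Katzarkov
and Zuo \cite{Ka,Zuo}, see also \cite{BKT}. The current $\omega$ of Section
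\ref{analytic} and its comparison with the squared distance are found in
\cite[Section 3.3]{E}. The test curves of Section \ref{numerical} are those of
Faber \cite{Fa} and \cite[Section 2]{GKM}, and the class $\nu$ used there also
occurs in \cite{GKM}. Our Propositions \ref{nefclass} and \ref{positivity} are
weak, numerical forms of the theorems of \cite{E,CCE} and of
\cite[Theorem 0.9]{GKM}. What we add is that these weak forms suffice and have
short direct proofs.

\section{Proof of Theorem \ref{main}}

We first move the representation to a smooth projective variety and reduce the
theorem to two propositions. One produces nef classes and does not involve
moduli spaces. The other constrains the nef classes of $\Mbar$ and does not
involve representations. They are proved in Sections \ref{analytic} and
\ref{numerical}.

\subsection{A smooth cover of the moduli space}
The first lemma is known, see \cite{Br} and \cite[Corollary 2.7]{AS}. We recall
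the argument.

\begin{lemma}\label{twists}
There is $p\geq1$ such that $\rho(T)^p=1$ for all Dehn twists $T$.
\end{lemma}

\begin{proof}
Cut the surface along the curve defining $T$. As $g\geq3$, some component $R$
has genus at least $2$, so $\PMod(R)$ has finite abelianization
\cite[Section 5]{Ko}. The twist $T$ comes from a central element of $\PMod(R)$.
Hence $\PMod(R)$ acts on each eigenspace of $\rho(T)$, with a determinant of
finite order. The eigenvalues of the unitary matrix $\rho(T)$ are therefore
roots of unity, and $\rho(T)$ has finite order. Since Dehn twists fall into
finitely many conjugacy classes, one $p$ works for all of them.
\end{proof}

\begin{lemma}\label{cover}
There are a smooth connected projective variety $X$ and a morphism
$X\to\Mstbar$ such that the induced map $q:X\to\Mbar$ is finite and surjective,
and the local system defined by $\rho$ on $q^{-1}(M_g^n)$ extends to $X$.
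\end{lemma}

\begin{proof}
Let $\mathcal X\to\Mstbar$ be the stack of $p$-th roots of the branches of the
boundary, see \cite[Section 4]{MO} or \cite[Section 2]{EForb}. Over a chart in
which the boundary is $t_1\cdots t_k=0$, it has a chart given by $t_i=s_i^p$
for $i\leq k$. It is a smooth proper Deligne--Mumford stack containing $\Mst$,
with coarse space $\Mbar$. A loop around $s_i=0$ is the $p$-th power of a Dehn
twist, so the local system extends to $\mathcal X$.

The generic stabilizer of $\mathcal X$ is trivial, so it is a quotient stack
\cite[Theorem 2.18]{EHKV}. By \cite[Theorem 2.1]{KV}, a smooth separated
Deligne--Mumford quotient stack with quasi-projective coarse space has a finite
flat cover by a smooth quasi-projective scheme. Take for $X$ a connected
component of such a cover of $\mathcal X$.
\end{proof}

Let $\sigma:\pi_1(X)\to U(N)$ be the monodromy of the extended local system.
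For an irreducible curve $B\subset X$, let $G_B$ be the image under $\sigma$ of
the fundamental group of the normalization of $B$. A dominant map between
smooth connected varieties or stacks induces on fundamental groups a map with
image of finite index. This has two consequences.
\begin{enumerate}
\item[(a)] The image of $\sigma$ has finite index in the image of $\rho$.
\item[(b)] Let $f:C\to\Mst$ be a family over a smooth connected curve, whose
image is dense in $q(B)$. Then $G_B$ and $\rho(f_*(\pi_1(C)))$ are
commensurable up to conjugacy. Indeed, some irreducible curve in
$C\times_{\Mstbar}X$ dominates both $C$ and $B$.
\end{enumerate}

Since $\Mbar$ is normal, summing over the fibres of $q$, with the local degrees
as weights, is a morphism of sheaves $q_*\R\to\R$. It induces the transfer
$q_*:H^2(X,\R)\to H^2(\Mbar,\R)$. Restricting it to an irreducible curve
$Z\subset\Mbar$ gives
\begin{equation}\label{transfer}
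q_*\alpha\cdot Z=\sum_{q(B)=Z}m_B\,(\alpha\cdot B),
\end{equation}
where $B$ runs over the irreducible curves above $Z$ and $m_B>0$ is the local
degree of $q$ at a general point of $B$.

Here are the two propositions.

\begin{prop}\label{nefclass}
Let $X$ be any smooth connected projective variety, $\sigma:\pi_1(X)\to U(N)$ a
representation, and $B_0\subset X$ an irreducible curve with $G_{B_0}$
infinite. Then there is a nef class $\alpha\in H^2(X,\R)$ such that
$\alpha\cdot B_0>0$, and $\alpha\cdot B=0$ whenever $G_B$ is finite.
\end{prop}

\begin{prop}\label{positivity}
Let $D\in H^2(\Mbar,\R)$ be nef, and suppose that $D\cdot Z=0$ for an
irreducible curve $Z$ meeting $M_g^n$. If $n=0$, then $D=0$. If $n\geq1$, then
$D\cdot F_j=0$ for some $j$.
\end{prop}

\begin{proof}[End of proof of Theorem \ref{main}]
Suppose that $\rho(f_*(\pi_1(C)))$ is finite. Replacing $C$ by the
normalization of a suitable component, we may assume it smooth. Let
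$Z\subset\Mbar$ be the closure of its image. By (b), $G_B$ is finite for every
curve $B$ above $Z$.

If $n=0$, the Lefschetz hyperplane theorem gives a curve $B_0\subset X$ with
$G_{B_0}=\sigma(\pi_1(X))$, which is infinite by (a). Let $\alpha$ be the class
given by Proposition \ref{nefclass}. If $n\geq1$, choose a curve $B_j$ above
each $F_j$. Each $G_{B_j}$ is infinite by (b), and we let $\alpha$ be the sum
of the $n$ classes given by Proposition \ref{nefclass}.

By \eqref{transfer}, the class $D=q_*\alpha$ is nef and $D\cdot Z=0$. Moreover
$D\cdot q(B_0)>0$ if $n=0$, and $D\cdot F_j>0$ for all $j$ if $n\geq1$. This
contradicts Proposition \ref{positivity}.
\end{proof}

\subsection{Nef classes from pluriharmonic maps}\label{analytic}
Let $K$ be $\C$ or a finite extension of some $\Q_\ell$, and let $\Delta$ be
the symmetric space, respectively the Bruhat--Tits building, of $PGL_N(K)$. The
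group $GL_N(K)$ acts isometrically on the complete CAT(0) space
$Y=\Delta\times\R$, translating the second factor by $\log|\det|$. Stabilizers
of points are compact, and every finite subgroup fixes a point.

\begin{theorem}[Corlette, Sampson, Gromov--Schoen]\label{harmonic}
Let $X$ be a compact connected K\"ahler manifold and let
$\tau:\pi_1(X)\to GL_N(K)$ be irreducible. There are a $\tau$-equivariant
Lipschitz map $u:\widetilde X\to Y$ and a closed set $S\subset X$ of real
Hausdorff codimension at least $2$ with the following property. Near each point
not lying over $S$, the map $u$ is a smooth pluriharmonic map into $Y$ if
$K=\C$, and into the product of an apartment with $\R$ otherwise.
\end{theorem}

Irreducibility ensures that no point at infinity of $\Delta$ is fixed, which is
the condition used to obtain a harmonic map to $\Delta$, see \cite{Cor},
\cite[Section 7]{GS} and \cite[Section 2]{KS}. The bound on $S$ is
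\cite[Theorem 6.4]{GS}, and pluriharmonicity is proved in \cite{Sa} and
\cite[Section 7]{GS}. The component of $u$ in $\R$ is a primitive of the
harmonic $1$-form with periods $\log|\det\tau|$.

Away from $S$, define in holomorphic coordinates
\[
\omega=\ii\sum_{j,k}\langle\partial_ju,\partial_{\bar k}u\rangle\,
dz_j\wedge d\bar z_k ,
\]
the metric of the target being extended $\C$-bilinearly. This is a
semi-positive form with bounded coefficients, defined almost everywhere on $X$.
We regard it as a current, on $X$ or on $\widetilde X$.

\begin{lemma}\label{sandwich}
The current $\omega$ is closed. For every $y\in Y$, the function
$r=\dist(u(\cdot),y)$ satisfies on $\widetilde X$ the inequalities of currents
\begin{equation}\label{ineq}
\ii\,\partial r\wedge\bar\partial r\;\leq\;\omega\;\leq\;\tfrac{\ii}{2}\,\ddb r^2 .
\end{equation}
\end{lemma}

\begin{proof}
The left inequality holds almost everywhere because $\dist(\cdot,y)$ is
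$1$-Lipschitz.

We check the other two claims first away from $S$. Pluriharmonicity means that
$\nabla_l\partial_{\bar k}u=0$. Hence
$\partial_l\langle\partial_ju,\partial_{\bar k}u\rangle
=\langle\nabla_l\partial_ju,\partial_{\bar k}u\rangle$ is symmetric in $j$ and
$l$, and the real form $\omega$ is closed. If $K=\C$, the Hessian of
$\frac12\dist(\cdot,y)^2$ dominates the metric, and the right inequality
follows by the chain rule. Otherwise $u$ takes its values locally in a
Euclidean space, on which $\dist(x,y)^2-|x|^2$ is a convex function of $x$ by
the CAT(0) inequality. So $r^2-|u|^2$ is plurisubharmonic, while
$\frac\ii2\ddb|u|^2=\omega$.

Now let $m=\dim_\R X$. The compact set $S$ can be covered by finitely many
balls whose radii $R_i$ have $\sum R_i^{m-1}$ arbitrarily small. This gives
smooth functions $0\leq\chi_\varepsilon\leq1$, vanishing near $S$, such that
$1-\chi_\varepsilon$ and $d\chi_\varepsilon$ tend to $0$ in $L^1$. Both claims
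hold against $\chi_\varepsilon\theta$, where $\theta$ is a test form, taken
positive in the case of the inequality. After one integration by parts they
involve only $\chi_\varepsilon\theta$, its first derivatives, and the locally
bounded forms $\omega$ and $d(r^2)$. So we may let $\varepsilon\to0$.
\end{proof}

\begin{lemma}\label{degree}
Let $\varphi:B\to X$ be a holomorphic map from a compact connected Riemann
surface. Then $\deg\varphi^*[\omega]\geq0$, with equality if and only if
$\tau(\varphi_*(\pi_1(B)))$ fixes a point of $Y$.
\end{lemma}

\begin{proof}
Locally $\omega=\ii\ddb h$, where $h$ is plurisubharmonic, and is continuous
because its Laplacian is bounded. So $\varphi^*\omega=\ii\ddb(h\circ\varphi)$
is a well-defined positive measure on $B$, of total mass
$\deg\varphi^*[\omega]$.

Let $\widetilde\varphi:\widetilde B\to\widetilde X$ be a lift and put
$s=r\circ\widetilde\varphi$. Convolve \eqref{ineq} with a mollifier in a chart.
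By the Cauchy--Schwarz inequality we get
$\ii\partial r_\varepsilon\wedge\bar\partial r_\varepsilon
\leq\ii\ddb h_\varepsilon\leq\frac\ii2\ddb(r^2)_\varepsilon$. Pull back these
smooth forms and let $\varepsilon\to0$. The three functions converge locally
uniformly and the Dirichlet integral is lower semicontinuous, so on
$\widetilde B$ we have
\[
\ii\,\partial s\wedge\bar\partial s\;\leq\;\widetilde\varphi^{\,*}\omega
\;\leq\;\tfrac\ii2\,\ddb s^2 .
\]
If $y$ is a fixed point, then $s$ descends to $B$, and integrating the right
inequality shows that the mass is zero. Conversely, if the mass is zero, the
left inequality shows that $s$ is constant for every $y$. Taking $y$ in the
image of $u\circ\widetilde\varphi$, we see that this equivariant map is
constant. Its value is a fixed point.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nefclass}]
By Schur's theorem, the infinite finitely generated linear group $G_{B_0}$ has
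an element $\sigma(\gamma)$ of infinite order. Being unitary, $\sigma(\gamma)$
has an eigenvalue $\mu$ which is not a root of unity. Let $\tau$ be an
irreducible summand of $\sigma$ in which this eigenvalue occurs, and let
$L\subset\C$ be the field generated by $\mu$ and the matrix entries of $\tau$.

For any element $\mu$ of infinite multiplicative order in a finitely generated
field $L$, there is an embedding of $L$ into a local field $K$ with
$|\mu|\neq1$ \cite[Lemma 4.1]{Ti}. If $K=\R$, we enlarge it to $\C$. By
Burnside's theorem the image of $\tau$ spans the full matrix algebra, so $\tau$
is still irreducible over $K$. Let $\alpha=[\omega]$ be the associated class.

By Lemma \ref{degree}, $\alpha$ is nef and $\alpha\cdot B=0$ whenever $G_B$ is
finite. Since $|\mu|\neq1$, the element $\tau(\gamma)$ lies in no compact
subgroup and fixes no point of $Y$. Hence $\alpha\cdot B_0>0$.
\end{proof}

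\begin{remark}\label{semisimple}
The proof of Theorem \ref{main} also applies to a semi-simple $\rho$ under
which Dehn twists have finite order. Indeed $\sigma$ is semi-simple by (a), so
we only have to find $\mu$. Each group $G_{B_j}$ is commensurable with a normal
subgroup of the image of $\rho$, and so acts semi-simply by Clifford's theorem.
Suppose all its eigenvalues were roots of unity. Having bounded degree over a
finitely generated field, they would form a finite set. So would the traces on
each irreducible summand, and $G_{B_j}$ would be finite by Burnside's theorem.
\end{remark}

\subsection{Nef classes on the moduli space}\label{numerical}
We identify $H^2(\Mbar,\R)$ with $H^2(\Mstbar,\R)$ and use the standard classes
on the stack. These are the Hodge class $\lambda$, the cotangent classes
$\psi_j$, the class $\dirr$ of curves with a non-separating node, and the
classes $\delta_{k,I}=\delta_{g-k,I^c}$ of curves with a node cutting off a
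subcurve of genus $k$ with set of markings $I$. When $n=0$ we omit $I$.

\begin{theorem}\label{classical}
\leavevmode
\begin{enumerate}
\item {\rm(Harer \cite{Ha}, see \cite{AC}.)} The classes above span
$H^2(\Mbar,\R)$.
\end{enumerate}
Consider a generically smooth family of unpointed stable curves of genus $g$
over a smooth connected projective curve $B$.
\begin{enumerate}
\setcounter{enumi}{1}
\item {\rm(Arakelov \cite{Ar}, see \cite{Sz}.)} If the family is not
isotrivial, then $\lambda\cdot B>0$ and the relative dualizing sheaf has
positive degree on every section.
\item {\rm(Moriwaki's slope inequality \cite[Theorem D]{Mo}.)} One has
\[
(8g+4)\,\lambda\cdot B\;\geq\;g\,\dirr\cdot B
+\sum_{1\leq k\leq g/2}4k(g-k)\,\delta_k\cdot B .
\]
\end{enumerate}
\end{theorem}

Let $\sum'$ denote a sum over the distinct divisors $\delta_{k,I}$ with
$0<k<g$. By (1), any class can be written as
\[
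D=a\lambda-b\,\dirr-{\sum}'b_{k,I}\delta_{k,I}
+\sum_jc_j\psi_j-\sum_{|I|\geq2}b_{0,I}\delta_{0,I},
\]
where $b_{k,I}=b_{g-k,I^c}$. Put $b_{0,\{j\}}=c_j$ and
$e_I=\sum_{j\in I}c_j-b_{0,I}$, and consider the classes
\[
\nu=10\lambda-\dirr-2{\sum}'\delta_{k,I},\qquad
\eta_j=\psi_j-\sum_{I\ni j,\ |I|\geq2}\delta_{0,I}.
\]
The class $\nu$ is the pull-back of $10\lambda-\dirr-2\sum\delta_k$ from
$\overline{\mathcal M_g}$. The class $\eta_j$ is the pull-back of $\psi$ from
$\overline{\mathcal M_g^1}$ by the map remembering only the $j$-th point.
Regrouping terms gives the identity
\begin{equation}\label{identity}
D=(a-10b)\lambda+b\,\nu+{\sum}'(2b-b_{k,I})\delta_{k,I}
+\sum_jc_j\eta_j+\sum_{|I|\geq2}e_I\delta_{0,I}.
\end{equation}

\begin{lemma}\label{coefficients}
If $D$ is nef, then all coefficients in \eqref{identity} are non-negative.
Moreover $b_{k,I}\geq0$ for $k\leq g-2$, and $e_I\leq e_{I'}$ for
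$\emptyset\neq I\subset I'$.
\end{lemma}

\begin{proof}
Attach fixed pointed curves to a rational curve at four points, contracting
any unstable component, and let the cross-ratio of the four points run over
$\mathbb P^1$. On this family $\lambda$ has degree $0$, the cotangent line at
each of the four points has degree $1$, and three fibres acquire a new node.
Give a node the weight $b$ or $b_{k,I}$ according to its type. The degree of
$D$ is then the total weight of the four attaching nodes, counted before
contraction, minus that of the three new nodes. We use four such families. In
each, the markings not mentioned lie on the last curve.
\[
\begin{array}{l|l|l}
\text{genera and markings of the fixed curves}&\text{attaching points}
&\text{degree of }D\\ \hline
g-3&4&b\\
(k-1,I),\quad g-k-1&2+2&2b-b_{k,I}\\
(k,I),\quad g-k-2&1+3&b_{k,I}\\
(0,I),\quad(0,J),\quad g-1&1+1+2&b_{0,I}+b_{0,J}-b_{0,I\cup J}
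\end{array}
\]
All these degrees are non-negative. The third row includes $c_j\geq0$. The
fourth says that $e_{I\cup J}\geq e_I+e_J$ for disjoint non-empty $I$ and $J$.
As $e_{\{j\}}=0$, it follows that $e_I$ is non-negative and increases with $I$.

Finally, attach a fixed curve carrying all the markings to a general pencil of
plane cubics, at a base point. Here $\lambda$, $\dirr$ and
$\delta_{1,\emptyset}$ have degrees $1$, $12$ and $-1$, and the other standard
classes have degree $0$. Hence $a-10b\geq2b-b_{1,\emptyset}\geq0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{positivity}]
Choose a smooth connected projective curve $B$ and a map $B\to\Mstbar$ with
image $Z$. There are two cases.
\begin{enumerate}
\item[(i)] The underlying unpointed family is not isotrivial. Then
$\lambda\cdot B>0$ and $\eta_j\cdot B>0$ for all $j$, by Theorem
\ref{classical}(2). Since $4k(g-k)\geq2g$, Theorem \ref{classical}(3) gives
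$\nu\cdot B\geq(2-4/g)\,\lambda\cdot B>0$.
\item[(ii)] After a finite base change, the unpointed family is a product
$\Sigma\times B$. The markings are then maps $x_j:B\to\Sigma$, not all
constant. We have $\lambda\cdot B=\nu\cdot B=0$ and
$\eta_j\cdot B=(2g-2)\deg x_j$.
\end{enumerate}
Boundary classes have non-negative degree on $B$, because $Z$ meets $M_g^n$. So
in both cases every term of \eqref{identity} has non-negative degree on $B$. As
$D\cdot B=0$, \emph{every term has degree zero}.

If $n=0$ we are in case (i), so $a=b=0$. For $1\leq k\leq g/2$ we have
$k\leq g-2$, hence $0\leq b_k\leq2b=0$. Thus $D=0$.

If $n\geq1$, choose $j$ with $\eta_j\cdot B>0$, so that $c_j=0$. We claim that
$e_{\{j,l\}}=0$ for all $l\neq j$. If $\eta_l\cdot B>0$, then $c_l=0$ too, and
$0\leq e_{\{j,l\}}=-b_{0,\{j,l\}}\leq0$. Otherwise we are in case (ii), with
$x_l$ constant and $x_j$ surjective. The two points then collide somewhere on
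$B$, so $\delta_{0,I}\cdot B>0$ for some $I\supset\{j,l\}$. Hence
$0\leq e_{\{j,l\}}\leq e_I=0$, which proves the claim.

On the complete family defining $F_j$, the class $\eta_j$ has degree $2g-2$,
each $\delta_{0,\{j,l\}}$ has degree $1$, and the other classes on the right of
\eqref{identity} have degree $0$. The degree of $D$ on it is therefore
\[
(2g-2)\,c_j+\sum_{l\neq j}e_{\{j,l\}}=0 .\qedhere
\]
\end{proof}

\end{document}
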